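\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec \,}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Sing}{{\rm Sing}_*^{\A^1}}

\begin{document}

\title[$\A^1$-locality and isotropy]{$\A^1$-locality and isotropy in reductive algebraic groups}
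\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the norm of a single coroot, we give a short proof of the theorem of Balwe and Sawant that the singular construction on a reductive group with an anisotropic almost simple factor is not $\A^1$-local. The argument applies directly to every such group, over any field. It also yields an explicit torsor on the affine plane that violates $\A^1$-invariance.
\end{abstract}

\maketitle

\section{Introduction}
\label{section introduction}

Let $k$ be a field and let $G$ be a reductive algebraic group over $k$, always assumed connected. The singular construction $\Sing G$ of Morel and Voevodsky \cite{MV} records the polynomial homotopies between morphisms into $G$. When it is $\A^1$-local, it computes the $\A^1$-homotopy sheaves of $G$. Whether this happens is decided by the following isotropy hypothesis, which goes back to Raghunathan \cite{Raghunathan}:
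\[
(\ast) \quad \text{No almost $k$-simple factor of the derived group $G_{\rm der}$ is anisotropic.}
\]

\begin{introthm}[Theorem \ref{theorem equivalence}]
\label{intro theorem}
For a reductive group $G$ over a field $k$, the following are equivalent:
\begin{itemize}
\item[(1)] $\Sing G$ is $\A^1$-local;
\item[(2)] $G$ satisfies $(\ast)$;
\item[(3)] the pullback $H^1_{\rm Nis}(Y,G) \to H^1_{\rm Nis}(Y \times \A^1,G)$ is bijective for every smooth affine $k$-scheme $Y$.
\end{itemize}
\end{introthm}

This was proved over infinite perfect fields by Balwe and Sawant \cite[Theorem 1]{BS17}, and over all fields by Balwe, Hogadi and Sawant \cite[Corollary 3.4]{BHS23}. Both papers quote $(2) \Rightarrow (3) \Rightarrow (1)$ from Asok, Hoyois and Wendt \cite{AHW2, AHW3}, and so do we. The implication established in those papers is $(1) \Rightarrow (2)$, and the purpose of this note is to give a simpler proof of it.

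The proof in \cite{BS17} passes to simply connected groups by means of $\A^1$-fiber sequences attached to central isogenies, and then to absolutely almost simple groups by Weil restriction. It concludes with the unirationality of $G$ and the identification of $\pi_0^{\A^1}(G)(k)$ with the group of $R$-equivalence classes \cite{BS15}. That identification rests on the Borel--Tits compactification and on Gille's theorem that Whitehead groups are invariant under purely transcendental extensions \cite[Th\'eor\`eme 5.8]{Gille}. The proof in \cite{BHS23} takes the same route, using Gabber's compactification and a decomposition theorem over henselian fields \cite[Lemme 4.5]{Gille}.

We use none of these results or reductions. They serve to handle all rational curves in $G$, whereas one curve is enough to disprove (1). We take
\[
f(t) = N_{L/k}\bigl(\lambda(t-\alpha)\bigr),
\]
where $L = k(\alpha)$ splits a maximal torus of an anisotropic factor and $\lambda$ is a coroot. A coroot factors through $SL_2$, whatever the isogeny type of $G$. Hence an identity between $2 \times 2$ matrices removes the pole of $f$ up to homotopy, locally for the Nisnevich topology. If $\Sing G$ were $\A^1$-local, the values of $f$ would therefore be joined by chains of affine lines. They are not, because a suitable characteristic polynomial is constant along affine lines and varies along $f$.

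The strategy of completing a rational curve over a Nisnevich cover of $\A^1$ is that of \cite{BS15}, which builds on the ghost homotopies of \cite{BHS15}. Norms are a classical source of rational curves on tori \cite{CTS}, and the eigenvalue argument below is adapted from Prasad's proof of the Bruhat--Tits--Rousseau theorem \cite{Prasad}. The simplification lies in the choice of $f$, and in the remark that characteristic polynomials suffice to tell its values apart.

Section \ref{section preliminaries} proves the patching lemma, and Section \ref{section groups} the lemma on characteristic polynomials. In Section \ref{section failure} we construct $f$ and deduce Theorem \ref{intro theorem}. As a supplement, we then write down a counterexample to (3) with $Y = \A^1$ for every group violating $(\ast)$.

\section{Preliminaries on the singular construction}
\label{section preliminaries}

We work with simplicial Nisnevich sheaves on the category $Sm/k$ of smooth separated $k$-schemes of finite type. They form a simplicial model category, with monomorphisms as cofibrations and stalkwise weak equivalences \cite[\S 2.1]{MV}. Its homotopy category is denoted by $\sH_s(k)$.

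\begin{definition}
A simplicial sheaf $\sX$ is \emph{$\A^1$-local} if
\[
\Hom_{\sH_s(k)}(\sY, \sX) \to \Hom_{\sH_s(k)}(\sY \times \A^1, \sX)
\]
is bijective for every simplicial sheaf $\sY$.
\end{definition}

In \cite{BS17} this is required only for $\sY \in Sm/k$. Our proof of $(1) \Rightarrow (2)$ uses only $\sY = \Spec k$, so Theorem \ref{intro theorem} holds with either convention.

Let $X, Y \in Sm/k$. Two morphisms $Y \to X$ are \emph{$\A^1$-homotopic} if they are the restrictions at $0$ and $1$ of a morphism $Y \times \A^1 \to X$. The equivalence relation so generated is \emph{$\A^1$-chain homotopy}. The $n$-simplices of $(\Sing X)(Y)$ are the morphisms $Y \times \Delta_n \to X$, where $\Delta_n \simeq \A^n$ is the algebraic $n$-simplex. In particular, the vertices are morphisms $Y \to X$ and the edges are $\A^1$-homotopies.

An \emph{elementary Nisnevich cover} $(U,V)$ of $\A^1$ consists of an open subscheme $U \subset \A^1$ and an \'etale morphism $V \to \A^1$ in $Sm/k$ that is an isomorphism over the reduced complement of $U$. We always write $W = U \times_{\A^1} V$. Every sheaf or simplicial sheaf $\sX$ satisfies
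\begin{equation}
\label{equation sheaf}
\sX(\A^1) = \sX(U) \times_{\sX(W)} \sX(V)
\end{equation}
by \cite[\S 3, Proposition 1.4]{MV}. The next lemma is a variant of \cite[Lemma 2.4]{BS15} that can be proved straight from the definitions.

\begin{lemma}
\label{lemma patching}
Let $X \in Sm/k$ and let $(U,V)$ be an elementary Nisnevich cover of $\A^1$. Let $f: U \to X$ and $g: V \to X$ be morphisms whose restrictions to $W$ are $\A^1$-homotopic. If $\Sing X$ is $\A^1$-local, then $f(a)$ and $f(b)$ are $\A^1$-chain homotopic for all $a, b \in U(k)$.
\end{lemma}

\begin{proof}
Let $\Sing X \to \sX$ be a fibrant replacement, so that $\pi_0(\sX(Y)) = \Hom_{\sH_s(k)}(Y, \Sing X)$ for $Y \in Sm/k$. Since $W \to V$ is a monomorphism, $\sX(V) \to \sX(W)$ is a Kan fibration. Lifting the edge between $g|_W$ and $f|_W$, we obtain a vertex of $\sX(V)$ that restricts to $f|_W$. By \eqref{equation sheaf}, $f$ extends to a vertex of $\sX(\A^1)$.

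By $\A^1$-locality, the class of this vertex in $\pi_0(\sX(\A^1))$ is pulled back from $\Spec k$. Hence $f(a)$ and $f(b)$ have the same class in $\pi_0(\sX(k))$. Evaluation at $\Spec k$ is a stalk functor for the Nisnevich topology, so $\pi_0(\sX(k)) = \pi_0((\Sing X)(k))$. This is the set of $\A^1$-chain homotopy classes in $X(k)$.
\end{proof}

\section{Anisotropic groups and characteristic polynomials}
\label{section groups}

A semisimple group or a torus over a field $F$ is \emph{anisotropic} if it has no $F$-subgroup isomorphic to $\G_m$. We use the following textbook facts, in which $H$ is a semisimple $F$-group.

\begin{itemize}
\item[(a)] $H$ has a maximal torus defined over $F$, and every semisimple element of $H(F)$ lies in such a torus \cite[18.2]{Borel}. (For the second assertion, take a maximal $F$-torus of the connected centralizer \cite[9.1, 11.12]{Borel}.) Every $F$-torus splits over a finite Galois extension, and an anisotropic torus has no nontrivial character defined over $F$ \cite[\S 8]{Borel}.

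\item[(b)] For each coroot $\lambda$ of a split maximal torus of $H$, there is a homomorphism $\psi: SL_2 \to H$ with $\psi({\rm diag}(u,u^{-1})) = \lambda(u)$ \cite[XX, \S 5]{SGA3}.

\item[(c)] The proper parabolic subgroups of $H$ are parametrized by a projective $F$-scheme. It has no $F$-point if and only if $H$ is anisotropic \cite[XXVI, 3.5 and 6.14]{SGA3}. If $F$ is finite, then $H$ has a Borel subgroup defined over $F$ \cite[16.6]{Borel}.

\item[(d)] If $H$ is an almost $F$-simple factor of the derived group of a reductive group $G$, then its adjoint group $H_{\rm ad}$ is a direct factor of $G_{\rm ad}$. If $H$ is anisotropic, so is $H_{\rm ad}$ \cite[\S 22]{Borel}.
\end{itemize}

It is known that every morphism from $\A^1$ to an anisotropic semisimple group is constant; see \cite[Lemma 3.7]{BS15} and \cite[Lemma 3.1]{BHS23}. We need only the following weaker statement, for which no compactification is required (compare \cite{Prasad}).

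\begin{lemma}
\label{lemma eigenvalues}
Let $A \subset GL_n$ be an anisotropic semisimple $k$-group. Then $A$ remains anisotropic over $k(t)$, and the characteristic polynomial of every $\phi \in A(k[t])$ has its coefficients in $k$.
\end{lemma}

\begin{proof}
Put $\sO = k[[t^{-1}]]$ and $K = k((t^{-1}))$. A $K$-point of a projective $k$-scheme extends to $\sO$ and so specializes to a $k$-point. By (c), $A$ is therefore anisotropic over $K$, and hence over $k(t)$.

In characteristic $0$, let $\gamma$ be the semisimple part of $\phi$. In characteristic $p>0$, let $\gamma = \phi^{p^n}$. In both cases $\gamma$ is a semisimple element of $A(K)$, so it lies in a $K$-torus $S \subset A_K$, which is necessarily anisotropic. Let $K'/K$ be a finite Galois extension splitting $S$. Each eigenvalue of $\gamma$ is $\chi(\gamma)$ for some character $\chi$ of $S_{K'}$. The product of the conjugates of $\chi$ under ${\rm Gal}(K'/K)$ is defined over $K$, hence trivial. Thus $N_{K'/K}(\chi(\gamma)) = 1$, and since $K$ is complete, $\chi(\gamma)$ is integral over $\sO$.

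It follows that the eigenvalues of $\phi$ are integral over $\sO$. The coefficients of its characteristic polynomial therefore lie in $\sO \cap k[t] = k$.
\end{proof}

\section{Failure of \texorpdfstring{$\A^1$}{A1}-locality and of homotopy invariance}
\label{section failure}

\subsection{The singular construction on a group with an anisotropic factor}

\begin{notation}
\label{notation c}
Let $G$ be a reductive $k$-group that violates $(\ast)$, and let $H$ be an anisotropic almost $k$-simple factor of $G_{\rm der}$. By (c), the field $k$ is infinite. Choose an embedding $H_{\rm ad} \subset GL_n$, and let $\rho$ be the composite
\[
G \to G_{\rm ad} \to H_{\rm ad} \subset GL_n.
\]
Let $c: G \to \A^n$ send $x$ to the coefficients of the characteristic polynomial of $\rho(x)$. By (d) and Lemma \ref{lemma eigenvalues},
\begin{equation}
\label{equation constant}
c \circ \phi \ \text{ is constant for every $k$-morphism } \phi: \A^1 \to G.
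\end{equation}
\end{notation}

The following construction is the main step.

\begin{proposition}
\label{proposition curve}
With Notation \ref{notation c}, there are an elementary Nisnevich cover $(U,V)$ of $\A^1$ and morphisms $f: U \to G$ and $g: V \to G$ such that
\begin{itemize}
\item[(i)] $g|_W$ and $f|_W$ are $\A^1$-homotopic;
\item[(ii)] $c \circ f$ is not constant.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T$ be a maximal $k$-torus of $H$, split by a finite Galois extension $L = k(\alpha)$ with group $\Gamma$. Let $m \in k[t]$ be the minimal polynomial of $\alpha$, and put
\[
U = \A^1_k \setminus \{m = 0\}, \qquad V = \A^1_L \setminus \{\sigma\alpha : \sigma \in \Gamma,\ \sigma \neq 1\}.
\]
The morphism $V \to \A^1_k$ is \'etale. The only point above $\{m=0\}$ is $\alpha$, and it has the same residue field. So $(U,V)$ is an elementary Nisnevich cover, with $W = U_L$.

Choose a coroot $\lambda: \G_{m,L} \to T_L$ of $H_L$, and let $\psi: SL_{2,L} \to H_L$ be as in (b). Define
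\[
f = \prod_{\sigma \in \Gamma} ({}^{\sigma}\lambda)(t - \sigma\alpha) \in T(W), \qquad
g = \prod_{\sigma \neq 1} ({}^{\sigma}\lambda)(t - \sigma\alpha) \in T(V).
\]
The factors of $f$ commute and are permuted by $\Gamma$, so $f$ lies in $T(U_L)^{\Gamma} = T(U)$.

(i) On $W$ we have $f = \lambda(u)\, g$, where $u$ is the unit $t - \alpha$. Consider the following element of $SL_2(W \times \A^1)$, where $s$ is the coordinate on $\A^1$:
\[
M(s) =
\begin{pmatrix} 1 & 0 \\ -su^{-1} & 1 \end{pmatrix}
\begin{pmatrix} 1 & s(u-1) \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ s & 1 \end{pmatrix}
\begin{pmatrix} 1 & s(u^{-1}-1) \\ 0 & 1 \end{pmatrix}.
\]
Then $M(0) = 1$, and multiplying out gives Whitehead's identity $M(1) = {\rm diag}(u,u^{-1})$. Hence
\begin{equation}
\label{equation homotopy}
h = \psi(M(s))\, g \in G(W \times \A^1)
\end{equation}
is an $\A^1$-homotopy from $g|_W$ to $f|_W$.

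(ii) Since $\rho|_H$ has finite kernel, some weight $\chi$ of $T_L$ in $\rho$ satisfies $\langle \chi, \lambda \rangle \neq 0$. The eigenvalue
\[
\chi(f) = \prod_{\sigma \in \Gamma} (t - \sigma\alpha)^{\langle \chi, {}^{\sigma}\lambda \rangle} \in L(t)
\]
of $\rho(f)$ has a zero or a pole at $\alpha$, so it is transcendental over $k$. Thus the characteristic polynomial of $\rho(f)$ does not have all its coefficients in $k$.
\end{proof}

\begin{example}
Let $G$ be the group of real quaternions of norm $1$, let $T$ be the unit circle in $\mathbb C$, and let $\alpha = i$. For one of the two coroots, $f$ is the Cayley parametrization $t \mapsto (t-i)/(t+i)$ of $T$.
\end{example}

\begin{theorem}
\label{theorem failure}
If a reductive group $G$ over a field $k$ violates $(\ast)$, then $\Sing G$ is not $\A^1$-local.
\end{theorem}

\begin{proof}
Take $f$ and $g$ as in Proposition \ref{proposition curve}. Since $k$ is infinite, there are $a, b \in U(k)$ with $c(f(a)) \neq c(f(b))$. By \eqref{equation constant}, the points $f(a)$ and $f(b)$ are not $\A^1$-chain homotopic. Now apply Lemma \ref{lemma patching}.
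\end{proof}

It remains to combine this with the two theorems of Asok, Hoyois and Wendt.

\begin{theorem}
\label{theorem equivalence}
Conditions {\rm (1)}, {\rm (2)} and {\rm (3)} of Theorem \ref{intro theorem} are equivalent for every reductive group $G$ over a field $k$.
\end{theorem}

\begin{proof}
$(1) \Rightarrow (2)$ is Theorem \ref{theorem failure}.

$(2) \Rightarrow (3)$: By \cite[Theorem 3.3.7]{AHW2} for infinite $k$, and \cite[Theorem 2.4]{AHW3} in general, hypothesis $(\ast)$ implies that $H^1_{\rm Nis}(Y,G) \to H^1_{\rm Nis}(Y \times \A^r,G)$ is bijective for all smooth affine $Y$ and all $r \geq 0$.

$(3) \Rightarrow (1)$: Apply \cite[Theorem 2.4.2]{AHW2} to the trivial subgroup of $G$. It states that, under (3), the map from $\Sing G$ to an $\A^1$-local fibrant replacement of $G$ is a weak equivalence on sections over every smooth affine scheme. This map is then a stalkwise weak equivalence, so $\Sing G$ is $\A^1$-local.
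\end{proof}

\subsection{An explicit \texorpdfstring{$G$}{G}-torsor on the affine plane}

Non-extended torsors on $\A^2$ were found by Ojanguren and Sridharan \cite{OS} and by Parimala \cite{Parimala}. Raghunathan \cite[Theorem B]{Raghunathan} constructed them for a large class of anisotropic groups. For a general group violating $(\ast)$, the argument of \cite{BS17} shows that (3) fails but does not exhibit a torsor. The homotopy \eqref{equation homotopy} provides one, and so gives a proof of $(3) \Rightarrow (2)$ without simplicial sheaves. For related patching constructions, see Fedorov \cite{Fedorov} and Sawant \cite{Sawant}; the latter also builds transition functions from a ghost homotopy.

Torsors can be glued along elementary Nisnevich covers (see \cite[\S 2.3]{AHW2}). With the notation of Proposition \ref{proposition curve}, let $E$ be the Nisnevich locally trivial $G$-torsor on $\A^2 = \Spec k[t,s]$ obtained by gluing the trivial torsors on $U \times \A^1$ and $V \times \A^1$ by means of $h$. A section of $E$ is thus a pair
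\[
(x,y) \in G(U \times \A^1) \times G(V \times \A^1) \quad \text{with} \quad x = hy \ \text{ on } W \times \A^1.
\]

\begin{proposition}
The torsor $E$ is nontrivial, but its restriction to the line $s=0$ is trivial. In particular, it is not pulled back from $\Spec k[t]$.
\end{proposition}

\begin{proof}
The pair $(1,g^{-1})$ is a section over $s=0$. Suppose that $(x,y)$ is a section over $\A^2$, and write $x_i, y_i$ for the values at $s=i$. On $W$ we have $x_0 = g y_0$ and $x_1^{-1} f = y_1^{-1}$. By \eqref{equation sheaf}, the morphism $x_0 x_1^{-1} f: U \to G$ extends to $\A^1$. So $c(x_0 x_1^{-1} f)$ is constant, by \eqref{equation constant}.

Now view $x_0 x^{-1} f$ as an element of $G(k(t)[s])$. By Lemma \ref{lemma eigenvalues}, the group $H_{\rm ad}$ is anisotropic over $k(t)$, and the same lemma over this field shows that $c(x_0 x^{-1} f)$ is independent of $s$. Comparing $s=0$ with $s=1$, we find that $c(f) = c(x_0 x_1^{-1} f)$ is constant. This contradicts Proposition \ref{proposition curve}(ii).
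\end{proof}

\end{document}
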